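\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\new}{\mathrm{new}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
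\numberwithin{equation}{section}

\begin{document}

\title{Superpolynomial growth of Galois groups of Hecke fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Galois groups of Hecke fields are not polynomially bounded in
terms of the level, or of the degree. In every even weight there are infinitely
many squarefree $N$ with a newform on $\Gamma_0(N)$ whose Hecke field has
Galois group of order at least $\exp\exp(c\sqrt{\log N})$. At the same levels,
either a single Atkin--Lehner eigenspace has at least $\exp(c\sqrt{\log N})$
Galois orbits, or one of its Galois groups has an alternating composition
factor of at least that degree. Hence a very weak form of the conjectured
irreducibility of these eigenspaces already forces arbitrarily large
alternating groups. Both results come from realizing $\ell$-adic fields
defined by $s$ arithmetic operations as completions of Hecke fields of level
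$\exp(O(s^2))$.
\end{abstract}

\maketitle

%
\section*{Introduction}
%

Let $f$ be a newform of weight $k$ on $\Gamma_0(N)$, let $K_f$ be the field
generated by its Fourier coefficients, and let $G_f$ be the Galois group over
$\Q$ of the normal closure of $K_f$. When $N$ is squarefree, the new space is
the sum of subspaces $S_k^{\new,\eps}(N)$ indexed by the patterns $\eps$ of
Atkin--Lehner signs, and Galois conjugation preserves each of them. Martin
\cite{Mar18} computed their dimensions and deduced lower bounds for the number
of Galois orbits.

The signs are expected to be essentially the only constraint on the Galois
action. As in Maeda's conjecture for level one, this expectation has two parts.
The first is that $S_k^{\new,\eps}(N)$ is almost always a single Galois orbit.
This is conjectured for fixed $N$ and large $k$ in \cite{Tsa}. For fixed
$k\ge 6$ and large $N$ it follows from a conjecture of Roberts \cite{Rob}
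together with \cite[Conjecture 2.2]{Mar21}. The second is that $G_f$ is almost
always a full symmetric group \cite[\S2.3]{Mar21}, so that $|G_f|$ is roughly
exponential in $N$.

This paper is about the second part, for which the evidence has been numerical
(e.g., \cite{GM}). Earlier theorems mostly concern the degree $[K_f:\Q]$.
Following Serre \cite{Ser}, equidistribution of Hecke eigenvalues gives degrees
$\gg\log\log N$ for $N$ prime to a fixed prime \cite{BPR}; see \cite{KMRX} for
individual sign patterns. Eisenstein congruences give degrees $\gg\log N$ for
many prime levels \cite{DJR}, \cite{BM}. The work closest to ours is that of
Khare and Ramakrishna \cite{KR}, who realize prescribed totally ramified
discrete valuation rings as weight $2$ deformation rings by adding primes to
the level. They do not bound the level, and so cannot compare the local field
with $N$ or with $[K_f:\Q]$. To our knowledge, nothing in the literature rules
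out a bound $|G_f|\le[K_f:\Q]^A$ for all $f$, with $A$ an absolute constant.

We prove that there is no such bound. For every even $k$ there are infinitely
many squarefree $N$ with a newform $f$ of weight $k$ and level $N$ such that
\[ |G_f| \ge \exp\exp\bigl(c\sqrt{\log N}\bigr), \]
where $c>0$ depends only on $k$ (Theorem \ref{thm:main}). The Atkin--Lehner
signs of $f$ can be taken all $+1$ or all $-1$. Moreover, as $f$ varies in the
same eigenspace, every prime up to $\exp(c\sqrt{\log N})$ divides some $|G_f|$.
A transitive group of degree $O(N)$ can only be divisible by that many primes
if it has a large alternating composition factor. Thus the two parts of the
conjecture are linked: if the eigenspaces have only $(\log N)^{O(1)}$ Galois
orbits, then alternating groups of unbounded degree are composition factors of
the groups $G_f$ (Corollary \ref{cor:alt}).

These results stop short of the conjecture. Our levels are specially
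constructed, and we do not produce a full symmetric group. The lower bound on
$|G_f|$ is unconditional, but it comes from a decomposition group, which is
solvable. We obtain nonsolvable groups only as one side of a dichotomy.

\medskip
Here is the method. We start with a fixed newform and raise its level at many
primes $q$ where its $\ell$-adic representation is nearly scalar. The Steinberg
condition at such a prime is a cone, and so it contributes a quadratic
equation. In Section \ref{sec:eq} we show that, to leading order, different
primes interact linearly through certain linking matrices. In Section
\ref{sec:link} we show that the linking matrices between $t$ distinct primes
can be prescribed at will with primes of size $\exp(O(t))$. The linking of a
prime with itself cannot be prescribed in this way. In Section \ref{sec:compl}
we cancel it by arranging primes in cycles of length $\ell$. Each cycle then
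performs one squaring, and we can make the newforms solve any given system of
polynomial equations. The level depends on the number of operations needed to
write the system down, rather than on its degree. Sections \ref{sec:order} and
\ref{sec:alt} apply this to systems built by repeated squaring.

Several ingredients have a history. Lifting with auxiliary Steinberg primes is
due to Ramakrishna \cite{Ram}. Primes where the representation is trivial
modulo $\ell$ were introduced in \cite{HR} and developed modulo $\ell^n$ in
\cite{FKP}. The presentation of a global deformation ring by local relations
follows \cite{Boc}. Handling an uncontrolled self-interaction by reciprocity
and the pigeonhole principle goes back to \cite{KLR}. Bilinear estimates like
that of Section \ref{sec:link} appear in \cite{FIMR} and \cite{Smi}. Encoding
arithmetic operations in a moduli problem is the idea of Mn\"ev's universality
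theorem (cf.\ \cite{Vak}).

\medskip
From now on, fix an even $k\ge2$ and a sign $\eps=\pm1$. For $N$ squarefree,
$S_k^{\new,\eps}(N)$ denotes the span of the newforms whose Atkin--Lehner sign
is $\eps$ at every prime dividing $N$. All constants may depend on $k$, $\eps$
and the pair $(g,\ell)$ chosen at the start of Section \ref{sec:eq}.

%
\section{Equations for newforms}
%
\label{sec:eq}

The aim of this section is to write down $\ell$-adic equations whose solutions
give newforms of squarefree level. We begin with the results we need from the
literature.

By \cite[\S4]{Mar18} there is a newform $g\in S_k^{\new,\eps}(37)$. It does not
have CM, as it is Steinberg at $37$. Let $\ell>2k+37$ be a prime which splits
completely in $K_g$, and let
\[ \rho_0 : G_\Q \to \GL_2(\Z_\ell) \]
be one of the associated representations. Its determinant is $\chi^{k-1}$,
where $\chi$ is the cyclotomic character. Write $\bar\rho$ for its reduction.
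Lifts of $\bar\rho$, local or global, will always have determinant
$\chi^{k-1}$. Put $M_n=\fsl_2(\Z/\ell^n)$, with the adjoint action, and
$M_n^\vee=\Hom(M_n,\mu_{\ell^n})$.

For large $\ell$ the image of $\rho_0$ contains $\SL_2(\Z_\ell)$ \cite{Rib85}.
This group is perfect, so
\begin{equation} \label{eq:image}
\rho_0(\ker\chi)=\SL_2(\Z_\ell).
\end{equation}
For large $\ell$ it is also true that $\bar\rho$ is ramified at $37$, since
otherwise level lowering \cite{Rib94} would make $g$ congruent to a level one
eigenform of weight $k$ modulo infinitely many primes. The inertia invariants
of $M_1$ at $37$ are then a line on which Frobenius acts by $37$. As
$\ell\nmid 37^2-1$, local duality and the Euler characteristic formula give
$H^i(\Q_{37},M_1)=0$ for all $i$. Hence lifting at $37$ is unobstructed, and
every lift is conjugate there to $\rho_0$.

At $\ell$ we impose the Fontaine--Laffaille condition. The ring classifying
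these local lifts is a power series ring over $\Z_\ell$ in $4$ variables
(\cite[\S2.4.1]{CHT}, after fixing the determinant). Its points in
characteristic zero are crystalline with the same Hodge--Tate weights as
$\rho_0$. Let $\calL\subset H^1(\Q_\ell,M_n)$ be the group of classes $c$ for
which $(1+\delta c)\rho_0$ is a Fontaine--Laffaille lift to
$(\Z/\ell^n)[\delta]/(\delta^2)$. There are $\ell^{4n}$ such cocycles, so
\begin{equation} \label{eq:FL}
|\calL| = \ell^n\,|H^0(\Q_\ell,M_n)|.
\end{equation}

For a finite set $Q$ of primes not dividing $37\ell$, let $H_Q(M_n)$ be the
group of classes in $H^1(\Q,M_n)$ which are unramified outside
$Q\cup\{37,\ell\}$ and lie in $\calL$ at $\ell$. Define $H_Q(M_n^\vee)$ in the
same way with the annihilator $\calL^\perp$.

\begin{thm}[\cite{DFG}] \label{thm:DFG}
The following hold if $\ell$ is sufficiently large.
\begin{enumerate}
\item $H_\emptyset(M_n)=0$ for all $n$.
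\item Let $E/\Q_\ell$ be finite. Every lift of $\bar\rho$ to $\calO_E$ which is
finitely ramified, and crystalline at $\ell$ with the Hodge--Tate weights of
$\rho_0$, comes from a newform of weight $k$.
\end{enumerate}
\end{thm}

Part (2) is \cite[Theorem 0.3]{DFG}. For (1), our group injects into the
adjoint Selmer group with divisible coefficients and no condition at $37$. By
\cite[Theorem 0.2]{DFG}, the length of the latter is the valuation of a
congruence ideal attached to $g$, and this is zero for large $\ell$.

\medskip
Fix $\ell$ with all of the above properties. Put $\nu=\ell^3$ and $M=M_3$, and
fix a primitive $\nu$-th root of unity $\zeta$. By a \emph{marked prime} we
mean a prime $q\equiv1\bmod\nu^2$ together with a decomposition group at $q$
and two elements $\phi_q,\tau_q$ of it, subject to the following. The element
$\tau_q$ lifts a generator of tame inertia and multiplies $q^{1/\nu}$ by
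$\zeta$. The element $\phi_q$ lifts the arithmetic Frobenius and satisfies
\[ \rho_0(\phi_q)\equiv-\eps(1+\nu C_q) \bmod \nu^2
\quad\text{for some } C_q\in M. \]
In a set of marked primes, the underlying primes are always distinct. By
\eqref{eq:image} and Chebotarev's theorem, for each $C\in M$ there are
$\gg X/\log X$ primes up to $X$ which can be marked so that $C_q=C$, once $X$
is large.

The decomposition group of a marked prime acts trivially on $M$ and $M^\vee$,
so cohomology classes have well-defined values at $\phi_q$ and $\tau_q$.

\begin{lem} \label{lem:selmer}
Let $Q$ be a finite set of marked primes and $1\le n\le3$. Then
$H_\emptyset(M_n^\vee)=0$, and evaluation at the $\tau_q$ gives isomorphisms
\[ H_Q(M_n)\simeq M_n^Q, \qquad H_Q(M_n^\vee)\simeq(M_n^\vee)^Q. \]
\end{lem}

\begin{proof}
Neither $M_n$ nor $M_n^\vee$ has global invariants. The Greenberg--Wiles
formula \cite[\S2.3]{DDT}, \eqref{eq:FL} and the oddness of $\rho_0$ give
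\[ \frac{|H_\emptyset(M_n)|}{|H_\emptyset(M_n^\vee)|}
=\frac{|\calL|}{|H^0(\Q_\ell,M_n)|}\cdot\frac1{|H^0(\R,M_n)|}=1. \]
So both groups vanish. For either module, evaluation at $\tau_q$ identifies
the quotient of the local $H^1$ by its unramified subgroup with the module
itself. Each of the two maps is therefore injective. By Poitou--Tate duality
\cite[Theorem 1.7.3]{Rub}, its cokernel is dual to a quotient of the group
$H_\emptyset$ of the other module, and hence is zero.
\end{proof}

For $x\in M$, let $c_{q,x}\in H_{\{q\}}(M)$ be the class with
$c_{q,x}(\tau_q)=x$. For $y\in M^\vee$, define
$d_{q,y}\in H_{\{q\}}(M^\vee)$ likewise. The \emph{linking matrix}
$L_{qq'}\in\End(M)$ is given by
\[ L_{qq'}(x)=c_{q',x}(\phi_q). \]
Here $q=q'$ is allowed. Note $L_{qq'}$ depends only on the two marked primes.

Square roots of elements congruent to $1$ will be taken congruent to $1$. Put
$\kappa_q=\frac12(q^{1/2}-q^{-1/2})\in\nu^2\Z_\ell$. A power series over
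$\Z_\ell$ is \emph{restricted} if its coefficients tend to $0$.

\begin{prop} \label{prop:eq}
Let $Q$ be a finite set of marked primes and $N=37\prod_{q\in Q}q$. Let
$P=\Z_\ell[[x]]$ be the power series ring in the $3|Q|$ coordinates of
$x=(x_q)\in\fsl_2^Q$. There exist $Y_q\in\fsl_2(P)$, for $q\in Q$, with the
following properties.
\begin{enumerate}
\item The entries of $\nu^{-1}Y_q(\nu u)$ are restricted power series in
$u=(u_q)$, and
\[ \nu^{-1}Y_q(\nu u)\equiv C_q+\sum_{q'\in Q}L_{qq'}u_{q'} \bmod \nu. \]
\item Let $E/\Q_\ell$ be finite and $x\in\fsl_2(\fm_E)^Q$. Suppose each $x_q$
is nonzero and nilpotent, and $Y_q(x)x_q=\kappa_qx_q$. Then the field
$\Q_\ell(x)$ generated by the coordinates of $x$ is a completion of $K_f$ for
some newform $f\in S_k^{\new,\eps}(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the universal ring for deformations of $\bar\rho$ which are
unramified outside $S=Q\cup\{37,\ell,\infty\}$ and Fontaine--Laffaille at
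$\ell$. Choose a representative $\rho:G_\Q\to\GL_2(R)$ of the universal
deformation which specializes exactly to $\rho_0$. The map
\[ e(y)=y+\sqrt{1-\det y} \]
is a bijection from $\fsl_2(\fm_R)$ to the kernel of
$\SL_2(R)\to\SL_2(\F_\ell)$. So we may write
\[ \rho(\tau_q)=e(x_q),\qquad \rho(\phi_q)=-\eps q^{(k-1)/2}e(y_q). \]
The first equation defines a map $P\to R$. By Lemma \ref{lem:selmer} with
$n=1$, it is an isomorphism on tangent spaces modulo $\ell$, and hence is onto.
Let $Y_q$ be any lift of $y_q$ to $\fsl_2(P)$.

Let $I\subset P$ be generated by the entries of the matrices
\[ e(Y_q)e(x_q)e(Y_q)^{-1}-e(x_q)^q,\qquad q\in Q. \]
These vanish in $R$ by the relation in the tame Galois group. We claim that
$P/I=R$. If not, $P/I$ has a quotient $R'$ mapping onto $R$ with kernel of
length one. Then $\rho$ lifts to $R'$ locally at each place of $S$. At
$q\in Q$ this is by the definition of $I$, at $37$ and $\infty$ there is no
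obstruction, and at $\ell$ there is a Fontaine--Laffaille lift by smoothness.
The global obstruction is thus a locally trivial class in
$H^2(G_{\Q,S},M_1)$. The group of such classes is dual to a subgroup of
$H_\emptyset(M_1^\vee)=0$, so $\rho$ lifts to $R'$. The same vanishing shows
that $H^1(G_{\Q,S},M_1)$ maps onto $H^1(\Q_\ell,M_1)/\calL$, so the lift can be
adjusted to be Fontaine--Laffaille. This gives a section $R\to R'$. It is an
isomorphism on tangent spaces, hence onto, which is a contradiction.

We now prove (1). The point $\rho_0$ is given by $x=0$. Since
$q\equiv1\bmod\nu^2$, we get $Y_q(0)\equiv\nu C_q\bmod\nu^2$. Next let
$u\in M^Q$ and $c=\sum_q c_{q,u_q}$. The lift $(1+\delta c)\rho_0$ defines a
map $R\to(\Z/\nu)[\delta]/(\delta^2)$. The image of $\rho$ under this map is
conjugate to that lift and agrees with it modulo $\delta$. By Schur's lemma it
equals $(1+\delta c')\rho_0$ with $c'$ cohomologous to $c$. So the map sends
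$x_q$ to $\delta u_q$ and $y_q$ to $\delta c(\phi_q)$. Hence the linear part of
$Y_q$ is $\sum_{q'}L_{qq'}x_{q'}$ modulo $\nu$. Finally, a term of degree $j$
in $Y_q$ is multiplied by $\nu^{j-1}$ in $\nu^{-1}Y_q(\nu u)$. This gives (1).

For (2), take a basis of $E^2$ in which $x_q$ is strictly upper triangular.
Then $Y_q(x)$ is upper triangular with diagonal $(\kappa_q,-\kappa_q)$, so
$e(Y_q(x))$ has diagonal $(q^{1/2},q^{-1/2})$. It conjugates $e(x_q)=1+x_q$ to
$1+qx_q=e(x_q)^q$. Thus evaluation at $x$ kills $I$ and defines a map
$R\to\calO_E$. By Theorem \ref{thm:DFG} the resulting representation comes from
a newform $f$ of weight $k$, whose character is trivial because the determinant
is $\chi^{k-1}$.

We read off the level by local-global compatibility \cite{Car86}, \cite{Sai}.
It is prime to $\ell$, and at $37$ the form $f$ has the same local component as
$g$. At $q\in Q$ inertia acts nontrivially and unipotently, and $\phi_q$ acts
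on the coinvariants by $-\eps q^{k/2-1}$. So $q$ divides the level exactly
once, with Atkin--Lehner sign $\eps$. Hence $f\in S_k^{\new,\eps}(N)$. The
image of $R$ in $\calO_E$ is $\Z_\ell[x]$, and $R$ is topologically generated
by traces of Frobenius elements \cite{Car94}. So the Hecke eigenvalues of $f$
generate $\Q_\ell(x)$ over $\Q_\ell$.
\end{proof}

%
\section{Linking of auxiliary primes}
%
\label{sec:link}

We next prescribe the matrices $L_{qq'}$ for $q\ne q'$. Applying Linnik's
theorem to one prime after another would give primes of doubly exponential
size, which is far too large for our purposes. Instead we prove that linking
is equidistributed over pairs of primes with a power saving, and choose all of
the primes from the same range.

Use $\zeta$ to identify $\mu_\nu$ with $\Z/\nu$, and write
$\langle\ ,\ \rangle$ for the resulting pairing $M\times M^\vee\to\Z/\nu$.

\begin{lem} \label{lem:recip}
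For marked primes $q\ne q'$, $x\in M$ and $y\in M^\vee$, we have
\[ \langle L_{qq'}x,y\rangle=\langle x,d_{q,y}(\phi_{q'})\rangle. \]
\end{lem}

\begin{proof}
Put $c=c_{q',x}$ and $d=d_{q,y}$. The local invariants of $c\cup d$ sum to
zero, and they vanish away from $q$ and $q'$ because the local conditions there
annihilate each other. At $v\in\{q,q'\}$, the formula for the tame symbol and
our normalization of $\tau_v$ show that the invariant is
\[ \pm\tfrac1\nu\bigl(\langle c(\phi_v),d(\tau_v)\rangle
-\langle c(\tau_v),d(\phi_v)\rangle\bigr), \]
with a sign independent of $v$. Now use $c(\tau_q)=0$ and $d(\tau_{q'})=0$.
\end{proof}

Put $h=|\End(M)|^2$.

\begin{lem} \label{lem:bilinear}
There exists $\lambda>0$ with the following property. For any sets
$\calA,\calB$ of marked primes up to $X$ and any $A,A'\in\End(M)$,
\[ \#\{(q,q')\in\calA\times\calB : q\ne q',\ L_{q'q}=A,\ L_{qq'}=A'\}
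=\frac{|\calA||\calB|}{h}+O(X^{2-\lambda}). \]
Here $q\ne q'$ refers to the underlying primes.
\end{lem}

\begin{proof}
Let $\psi,\psi':\End(M)\to\Z/\nu$ be linear forms, not both zero. By
orthogonality of characters, it is enough to prove
\begin{equation} \label{eq:bil}
\sum_{q\in\calA}\ \Bigl|\sum_{q'\in\calB,\ q'\ne q}
\exp\Bigl(\frac{2\pi i}\nu\bigl(\psi(L_{q'q})+\psi'(L_{qq'})\bigr)\Bigr)\Bigr|
\ll X^{2-\lambda}.
\end{equation}

We first interpret the summand as a Hecke character. Let $K$ be the field cut
out by $M$ and $\mu_\nu$, and let $d=[K:\Q]$. A marked prime $q'$ splits
completely in $K$, and its marking picks out a prime $\fq'$ of norm $q'$. Write
\[ \psi(B)=\sum_j\langle Bx_j,y_j\rangle,\qquad
\psi'(B)=\sum_j\langle Bx_j',y_j'\rangle, \]
with $x_j,x_j'\in M$ and $y_j,y_j'\in M^\vee$. Define a homomorphism
$\theta_q:G_K\to\Z/\nu$ by
\[ \theta_q(\sigma)=\sum_j\langle c_{q,x_j}(\sigma),y_j\rangle
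+\sum_j\langle x_j',d_{q,y_j'}(\sigma)\rangle. \]
It is unramified outside $37\ell q$, and Lemma \ref{lem:recip} gives
$\theta_q(\phi_{q'})=\psi(L_{q'q})+\psi'(L_{qq'})$.

We claim $\theta_q$ is ramified at some prime above $q$. For
$\sigma\in G_\Q$, write $\Ad\sigma$ for its action on $M$. Then
\[ \theta_q(\sigma\tau_q\sigma^{-1})
=\psi(\Ad\sigma)+\chi(\sigma)\psi'(\Ad\sigma^{-1}). \]
Suppose this vanishes for all $\sigma$. By \eqref{eq:image} there is a
$\sigma_0$ such that $\chi(\sigma_0)=4$ and $\rho_0(\sigma_0)$ is the scalar
$2^{k-1}$. Comparing $\sigma$ with $\sigma\sigma_0$ shows that the two terms
vanish separately. But $M_1$ is absolutely irreducible, so the $\Ad\sigma$ span
$\End(M)$ by Burnside's theorem and Nakayama's lemma. Hence $\psi=\psi'=0$, a
contradiction.

Let $\Theta_q$ be the ray class character of $K$ attached to
$\exp(2\pi i\theta_q/\nu)$, set equal to zero on ideals not prime to
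$37\ell q$. It has modulus $q\mathfrak f$ with $\mathfrak f$ independent of
$q$, since its order divides $\nu$. The inner sum in \eqref{eq:bil} is
$T_q=\sum_{q'\in\calB}\Theta_q(\fq')$.

If $q_1\ne q_2$, the claim shows that $\Theta_{q_1}\bar\Theta_{q_2}$ is
nonprincipal. Its modulus has norm $O(X^{2d})$. Put $r=2d+2$ and $Z=X^r$. By
Mellin inversion and the convexity bound on the line $\mathrm{Re}\,s=\frac12$,
\[ \sum_\fa\Theta_{q_1}\bar\Theta_{q_2}(\fa)\exp(-\Nm\fa/Z)
\ll Z^{1/2}X^d=Z/X. \]
For $q_1=q_2$ this sum is $O(Z)$. The Hermitian matrix formed by these sums
therefore has norm $O(Z)$, and duality gives
\[ \sum_{q\in\calA}\ \Bigl|\sum_{\Nm\fa\le Z}\gamma_\fa\Theta_q(\fa)\Bigr|^2
\ll Z\sum_\fa|\gamma_\fa|^2 \]
for all complex $\gamma_\fa$. Apply this to the expansion of $T_q^r$, for which
$\sum|\gamma_\fa|^2\le r!\,X^r$. We get $\sum_q|T_q|^{2r}\ll X^{2r}$.
H\"older's inequality now gives \eqref{eq:bil} with $\lambda=1/(2r)$.
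\end{proof}

\begin{prop} \label{prop:link}
There is a constant $c_0$ with the following property. Let $t\ge1$ and
$X\ge\exp(c_0t)$. Let $\calP_1,\dots,\calP_t$ be sets of marked primes up to
$X$, not necessarily disjoint, each of size at least $X/(\log X)^2$. Given any
$A_{ij}\in\End(M)$ for $i\ne j$, there exist $q_i\in\calP_i$, with distinct
underlying primes, such that $L_{q_iq_j}=A_{ij}$ for all $i\ne j$.
\end{prop}

\begin{proof}
We choose the $q_i$ in order. Once $q_1,\dots,q_{i-1}$ are chosen, let
$\calC_j\subset\calP_j$, for $j\ge i$, be the set of primes which differ from
all of these and have the required linking with them in both directions. We
maintain the bound $|\calC_j|\ge(2h)^{1-i}|\calP_j|$. For $c_0$ large this
implies $|\calC_j|\ge X^{1-\lambda/3}$.

For $j>i$, let $\calA_j$ be the set of $q\in\calC_i$ such that taking $q_i=q$
would leave fewer than $|\calC_j|/(2h)$ elements of $\calC_j$. Lemma
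\ref{lem:bilinear} for $\calA_j$ and $\calC_j$ gives
$|\calA_j||\calC_j|\ll X^{2-\lambda}$. So the union of the $\calA_j$ has size
$O(tX^{1-2\lambda/3})$, which is less than $|\calC_i|$ for $c_0$ large. Take
$q_i\in\calC_i$ outside this union.
\end{proof}

%
\section{Completions of Hecke fields}
%
\label{sec:compl}

We now combine the two preceding sections to construct Hecke fields with
prescribed completions.

By a \emph{system} we mean a tuple $F$ of restricted power series over
$\Z_\ell$ with as many members as variables. Call a root $\xi$ of $F$, with
coordinates in $\bar\Z_\ell$, \emph{stable} if the Jacobian matrix $J$ at $\xi$
is nonsingular and $\ell J^{-1}$ is integral. This holds in particular if
$\det J$ divides $\ell$.

\begin{lem} \label{lem:hensel}
Let $F\equiv\tilde F\bmod\ell^3$ be systems and $\xi$ a stable root of $F$.
Then $\tilde F$ has a unique root $\tilde\xi\equiv\xi\bmod\ell^2$, and
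$\Q_\ell(\tilde\xi)=\Q_\ell(\xi)$.
\end{lem}

\begin{proof}
Let $E=\Q_\ell(\xi)$. Taylor expansion gives
\[ \ell^{-2}J^{-1}\tilde F(\xi+\ell^2z)=z_0+z+\ell H(z), \]
where $z_0$ and $H$ have coefficients in $\calO_E$. By the contraction
principle this has exactly one integral zero over each finite extension of
$E$. So $\tilde\xi$ exists, is unique, and is defined over $E$. If an
automorphism $\sigma$ of $\bar\Q_\ell/\Q_\ell$ fixes $\tilde\xi$, then
$\sigma\xi$ is a root of $F$ congruent to $\xi$ modulo $\ell^2$. Uniqueness in
the case $\tilde F=F$ gives $\sigma\xi=\xi$.
\end{proof}

We will also use the following \emph{elimination rule}. Suppose a system in
variables $(T,W)$ is split as $(F_1,F_2)$, and $\Omega$ is a polynomial map
over $\Z_\ell$ with $F_2(T,\Omega(T))=0$. Suppose also that
$\partial F_2/\partial W$ is invertible over $\bar\Z_\ell$ at
$(\xi,\Omega(\xi))$. Then this point is a stable root of $(F_1,F_2)$ if and
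only if $\xi$ is a stable root of $F_1(T,\Omega(T))$. Indeed, integral row and
column operations turn the first Jacobian into the direct sum of the second and
an identity matrix. The two roots clearly generate the same field.

Say a polynomial system $F\in\Z_\ell[T_1,\dots,T_r]^r$ has \emph{complexity at
most $s$} if the $T_i$ and the $F_i$ all occur in a list of at most $s$
polynomials, each of which is a variable, a constant, or the sum, difference or
product of two (possibly equal) earlier entries.

\begin{thm} \label{thm:univ}
Let $F$ be a polynomial system of complexity at most $s$. There is a squarefree
$N$ with $\log N\ll s^2$ such that, for every stable root $\xi$ of $F$, the
field $\Q_\ell(\xi)$ is a completion of $K_f$ for some newform
$f\in S_k^{\new,\eps}(N)$.
\end{thm}

\begin{proof}
\emph{Reduction to squarings.} We first replace $F$ by a system of the form
\begin{equation} \label{eq:quad}
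w_i=\vartheta_i+\sum_{i'\ne i}\bigl(A_{ii'}w_{i'}+B_{ii'}w_{i'}^2\bigr),
\qquad 1\le i\le m,
\end{equation}
with coefficients in $\Z_\ell$ and $m\le2s$. Introduce one unknown for each
entry of the list. Constants, sums and differences give equations of this form.
For a product $w=w'w''$, add an unknown $v$ and use the equations $v=w'+w''$
and $w=\frac12(v^2-w'^2-w''^2)$. For a variable $T_i$, add an unknown $T_i'$
and use $T_i'=T_i+w$ and $T_i=T_i'$, where $w$ is the unknown attached to
$F_i$. The equations for the unknowns other than the $T_i$ are unitriangular in
those unknowns, and eliminating them leaves $F=0$. By the elimination rule, it
suffices to treat the stable roots of \eqref{eq:quad}.

\smallskip
\emph{Choice of the level.} Write $(a,b,c)$ for the matrix
$\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. Let $t=\ell m$
and $X=\exp(c_1t)$ with $c_1$ a large constant. For each $i$, there are
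$\gg X/\log X$ marked primes up to $X$ with $C_q=(-\vartheta_i,0,-1)$. By the
pigeonhole principle, there are a $D_i\in\End(M)$ and a set $\calP_i$ of at
least $X/(\log X)^2$ of these primes on which $L_{qq}=D_i$. Lift $D_i$ to
$\End(\fsl_2(\Z_\ell))$.

For $1\le i\le m$ and $j\in\Z/\ell$, take matrix variables
$u_{ij}=(a_{ij},b_{ij},c_{ij})$, and set
\begin{align*}
p_i(u)&=\vartheta_i+\sum_{i'\ne i}\bigl(A_{ii'}a_{i'0}-B_{ii'}c_{i'0}\bigr),\\
y_{ij}(u,w)&=D_i(u_{ij}-u_{i,j+1})+(a_{i,j+1}-w_i,\ 0,\ b_{i,j+1}-1).
\end{align*}
Then $y_{ij}(u,p(u))$ is an affine function of $u$. Its constant term is
$(-\vartheta_i,0,-1)$, and the coefficient of $u_{ij}$ in it is $D_i$. Apply
Proposition \ref{prop:link} to $\ell$ copies of each $\calP_i$, prescribing the
remaining coefficients as linking matrices. We obtain a set $Q$ of $t$ marked
primes $q_{ij}\in\calP_i$ such that the series of Proposition \ref{prop:eq}
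satisfy
\begin{equation} \label{eq:match}
\nu^{-1}Y_{q_{ij}}(\nu u)\equiv y_{ij}(u,p(u)) \bmod \nu.
\end{equation}
The level $N=37\prod q_{ij}$ is squarefree and does not depend on a choice of
root. It is at most $37X^t$, so $\log N\ll s^2$.

\smallskip
\emph{A model system.} For $u=(a,b,c)$ and $y=(\alpha,\beta,\gamma)$, put
\[ \Psi(u,y)=(a^2+bc,\ \alpha b-\beta a,\ \gamma b+\alpha a). \]
Consider the following system in the variables $(u,w)$:
\begin{equation} \label{eq:model}
\Psi(u_{ij},y_{ij}(u,w))=0,\qquad w_i=p_i(u).
\end{equation}
The first group of equations is solved identically by
$u_{ij}=(w_i,1,-w_i^2)$, which makes every $y_{ij}$ zero. This substitution
turns the second group into \eqref{eq:quad}.

We claim that, for any $w\in\bar\Z_\ell^m$, the derivative of the first group
with respect to $u$ is invertible over $\bar\Z_\ell$ at this solution. It is
block diagonal in $i$, so fix $i$ and reduce to $\bar\F_\ell$. A vector
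$(\dot u_j)_{j\in\Z/\ell}$ lies in the kernel when
\[ 2w_i\dot a_j-w_i^2\dot b_j+\dot c_j=0,\qquad
\dot\alpha_j-w_i\dot\beta_j=0,\qquad \dot\gamma_j+w_i\dot\alpha_j=0 \]
for all $j$, where
\[ (\dot\alpha_j,\dot\beta_j,\dot\gamma_j)
=D_i(\dot u_j-\dot u_{j+1})+(\dot a_{j+1},0,\dot b_{j+1}). \]
The shift $j\mapsto j+1$ preserves the kernel. It has order $\ell$, and so is
unipotent in characteristic $\ell$. A nonzero kernel would therefore contain a
nonzero vector with $\dot u_j$ independent of $j$. For such a vector the term
in $D_i$ disappears, and the equations give $\dot a=0$, then $\dot b=0$, then
$\dot c=0$. This proves the claim.

Now let $w$ be a stable root of \eqref{eq:quad} and put
$u_{ij}=(w_i,1,-w_i^2)$. By the claim and the elimination rule, $(u,w)$ is a
stable root of \eqref{eq:model}. Eliminating $w$ instead of $u$, we find that
$u$ is a stable root of
\begin{equation} \label{eq:model2}
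\Psi(u_{ij},y_{ij}(u,p(u)))=0,
\end{equation}
and $\Q_\ell(u)=\Q_\ell(w)$.

\smallskip
\emph{Passage to newforms.} Index the variables by $q=q_{ij}$, and consider
\begin{equation} \label{eq:exact}
\Psi\bigl(u_q,\nu^{-1}Y_q(\nu u)\bigr)=\nu^{-1}\kappa_q\,(0,\ b_q,\ -a_q),
\qquad q\in Q.
\end{equation}
By \eqref{eq:match} and the fact that $\nu^2\mid\kappa_q$, this system is
congruent to \eqref{eq:model2} modulo $\ell^3$. Lemma \ref{lem:hensel} gives a
root $\tilde u\equiv u\bmod\ell^2$ with $\Q_\ell(\tilde u)=\Q_\ell(w)$.

Put $x=\nu\tilde u$. Each $\tilde b_q$ is a unit, so $x_q\ne0$. The first
component of \eqref{eq:exact} says $x_q$ is nilpotent, so its image is spanned
by the column vector with entries $\tilde b_q,-\tilde a_q$. The other two
components say that $Y_q(x)$ multiplies this vector by $\kappa_q$. Thus
$Y_q(x)x_q=\kappa_qx_q$, and Proposition \ref{prop:eq}(2) finishes the proof.
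\end{proof}

%
\section{Large Galois groups I: orders}
%
\label{sec:order}

A system of complexity $s$ can have degree exponential in $s$, and the Galois
group of a wildly ramified field can have order exponential in its degree.
Using both at once gives our main result.

\begin{thm} \label{thm:main}
There are a constant $c>0$ and infinitely many squarefree $N$ for which the
following hold, with $D=\exp(c\sqrt{\log N})$.
\begin{enumerate}
\item Some newform $f\in S_k^{\new,\eps}(N)$ has $|G_f|\ge\exp(D)$.
\item Every prime $p\le D$ divides $|G_f|$ for some newform
$f\in S_k^{\new,\eps}(N)$.
\end{enumerate}
\end{thm}

The local calculation behind (1) is the following. Let $2^v$ be the exact power
of $2$ dividing $\ell^2-1$.

\begin{lem} \label{lem:wild}
Let $s>2v$, let $\omega\in\bar\Q_\ell$ be a root of unity of order $2^s$, and
let $\alpha^\ell=1+\ell\omega$. Every finite Galois extension $E/\Q_\ell$
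containing $\alpha$ has degree divisible by $\ell^{2^{s-2v}}$.
\end{lem}

\begin{proof}
The field $U=\Q_\ell(\omega)$ is unramified and is contained in $E$. Since
$\ell$ is odd, an element of $1+\ell\calO_U$ which is an $\ell$-th power in $U$
lies in $1+\ell^2\calO_U$, and conversely. So $z\mapsto1+\ell z$ embeds the
additive group of the residue field of $U$ in $U^\times/U^{\times\ell}$. Let
$V$ be the subgroup generated by the $1+\ell\omega'$, as $\omega'$ runs over
the conjugates of $\omega$.

The powers of $\ell^2$ fill out $1+2^v\Z$ modulo $2^s$. Hence the conjugates of
$\omega$ include all of $\omega\mu_{2^{s-v}}$. The $\F_\ell$-span of the
reductions of these is $\bar\omega\cdot\F_\ell(\mu_{2^{s-v}})$. Its dimension
is the order of $\ell$ modulo $2^{s-v}$, which is at least $2^{s-2v}$. So
$\dim V\ge2^{s-2v}$.

As $[U(\mu_\ell):U]$ is prime to $\ell$, the group $V$ injects into
$U(\mu_\ell)^\times$ modulo $\ell$-th powers. As $E/\Q_\ell$ is Galois, each
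element of $V$ is an $\ell$-th power in $E$. By Kummer theory, $|V|$ divides
$[E(\mu_\ell):U(\mu_\ell)]$, which divides $[E:U]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For large $s$, consider the system in $W,A,T,B_0,\dots,B_{s-1}$ given by
\begin{gather*}
W^{2^{s-1}}=-1,\qquad A^\ell=1+\ell W,\\
B_i^2=B_i\quad(0\le i<s),\qquad
\prod_{i=0}^{s-1}\bigl(1+B_i(T^{2^i}-1)\bigr)=\ell.
\end{gather*}
By repeated squaring, it has complexity $O(s)$. Let $N$ be the level given by
Theorem \ref{thm:univ}, so $\log N\ll s^2$.

Let $1\le n<2^s$ be prime to $\ell$. We get a root by taking $W=\omega$ and
$A=\alpha$ as in Lemma \ref{lem:wild}, the $B_i$ to be the binary digits of
$n$, and $T=\ell^{1/n}$. The Jacobian at this root is a direct sum of two
blocks, one for each line of the system. Their determinants are
\[ 2^{s-1}\omega^{2^{s-1}-1}\cdot\ell\alpha^{\ell-1}
\qquad\text{and}\qquad \pm n\ell^{(n-1)/n}. \]
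Each divides $\ell$, so the root is stable. Hence
$\Q_\ell(\alpha,\ell^{1/n})$ is a completion of $K_f$ for some newform
$f\in S_k^{\new,\eps}(N)$.

The corresponding completion of the normal closure of $K_f$ is a Galois
extension of $\Q_\ell$ containing $\alpha$ and $\ell^{1/n}$, and its Galois
group is a subgroup of $G_f$. Since $T^n-\ell$ is irreducible, Lemma
\ref{lem:wild} shows that
\[ n\,\ell^{2^{s-2v}} \ \text{ divides }\ |G_f|. \]
For a suitable $c>0$ and all large $s$ we have $2^{s-2v}\ge D$, which gives
both (1) and (2). Since $|G_f|\to\infty$ with $s$, infinitely many levels $N$
arise.
\end{proof}

The degree of $K_f$ is at most $\dim S_k^{\new,\eps}(N)\ll N$, so we can also
compare the Galois group with the field itself.

\begin{cor} \label{cor:degree}
There are a constant $c>0$ and infinitely many newforms $f$ of weight $k$,
squarefree level and trivial character such that $d=[K_f:\Q]$ tends to infinity
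and
\[ |G_f|\ge\exp\exp\bigl(c\sqrt{\log d}\bigr). \]
In particular, $|G_f|$ is not bounded by any fixed power of $[K_f:\Q]$.
\end{cor}

%
\section{Large Galois groups II: alternating factors and Galois orbits}
%
\label{sec:alt}

A large order does not make a permutation group resemble a symmetric group, as
wreath products of cyclic groups show. Having many prime divisors is a much
stronger condition. To exploit it we use the following result, which depends on
the classification of finite simple groups.

\begin{thm}[\cite{Maroti}] \label{thm:maroti}
A primitive permutation group $H$ of degree $n\ge2$ satisfies one of the
following:
\begin{enumerate}
\item $(A_m)^r\le H\le S_m\wr S_r$, where $n=\binom mj^r$ for some $j$;
\item $H$ is one of the Mathieu groups $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$;
\item $|H|<n^{1+\log_2n}$.
\end{enumerate}
\end{thm}

\begin{lem} \label{lem:primes}
Let $G$ be a transitive group of degree $d$, and let $R>\max\{23,\log_2d\}$. If
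$G$ has no composition factor $A_m$ with $m\ge R$, then at most
$2(\log_2d)^2$ primes $p\ge R$ divide $|G|$.
\end{lem}

\begin{proof}
There are primitive groups $H_i$, of degrees $d_i\ge2$ with product $d$, such
that every composition factor of $G$ is a composition factor of some $H_i$. To
see this, take a minimal block of size greater than one, and let $H_1$ be the
primitive group induced on it by its stabilizer. The kernel of the action of
$G$ on the blocks is a subdirect product of copies of a normal subgroup of
$H_1$. So its composition factors occur in $H_1$, and we apply induction to the
action on the blocks.

A prime $p\ge R$ dividing $|G|$ divides the order of a composition factor
$\Gamma$ of $G$. Say $\Gamma$ occurs in $H_i$. If $H_i$ were of type (1), then
$r\le\log_2d<p$ would force $\Gamma=A_m$ with $m\ge p$, contrary to hypothesis.
Type (2) is excluded as $p>23$. So $H_i$ is of type (3), and its order has at
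most $2(\log_2d_i)^2$ prime factors. Now sum over $i$.
\end{proof}

\begin{thm} \label{thm:alt}
Let $N$ and $D=\exp(c\sqrt{\log N})$ be as in Theorem \ref{thm:main}, with $N$
sufficiently large. Then at least one of the following holds:
\begin{enumerate}
\item for some newform $f\in S_k^{\new,\eps}(N)$, the group $G_f$ has a
composition factor $A_m$ with $m\ge D/2$;
\item $S_k^{\new,\eps}(N)$ contains at least $D/(\log N)^3$ Galois orbits of
newforms.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose (1) fails. Each $G_f$ is transitive of degree $O(N)$, so by Lemma
\ref{lem:primes} its order is divisible by $O((\log N)^2)$ primes in
$[D/2,D]$. There are $\gg D/\sqrt{\log N}$ primes in this interval, and by
Theorem \ref{thm:main} each divides some $|G_f|$. As $G_f$ depends only on the
Galois orbit of $f$, there are $\gg D/(\log N)^{5/2}$ orbits.
\end{proof}

\begin{cor} \label{cor:alt}
Suppose that, for some $A$, the space $S_k^{\new,\eps}(N)$ has at most
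$(\log N)^A$ Galois orbits for all large squarefree $N$. Then alternating groups
of arbitrarily large degree occur as composition factors of $G_f$ for newforms
$f$ of weight $k$ and squarefree level. In particular, infinitely many of these
Hecke fields are not solvable over $\Q$.
\end{cor}

For $k\ge6$, the conjectures of \cite{Rob} and \cite{Mar21} recalled in the
introduction predict exactly one orbit for large $N$, which is much more than
the corollary needs. Removing the hypothesis by our method would require
showing that many of the local fields in the proof of Theorem \ref{thm:main}
are completions of the same global field. The deformation ring at a single
prime $\ell$ does not detect this.

\end{document}
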